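\documentclass[12pt]{amsart}

\usepackage{amssymb, amsfonts, amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{coro}[subsection]{Corollary}
\newtheorem{lemm}[subsection]{Lemma}
\newtheorem{defn}[subsection]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\diag}{\operatorname{diag}}

\title[Unramified Brauer groups in type $A_{\ell}$]
{An elementary computation of the unramified Brauer groups of finite
simple groups of Lie type $A_{\ell}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}


\begin{abstract}
  We give a short proof of the theorem of Bogomolov, Maciel and Petrov
  that $B_0(\PSL(n,F_q))=0$ for all $n\ge 2$ and all $q$. The proof
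  splits the relevant central extensions directly, by means of
  elementary matrices. It does not use the Schur multipliers of these
  groups, and there are no exceptional pairs $(n,q)$.
\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{1}
\section*{Introduction}

This article concerns a group-theoretical obstruction to the stable
rationality of $V/G$, for a finite group $G$ acting faithfully and
linearly on a complex vector space $V$. Saltman \cite{Sal} showed that
such a quotient can have a nonzero unramified Brauer group, in which
case it is not stably rational. Bogomolov \cite{Bog1} identified this
invariant with the group $B_0(G)$ of those classes in $H^2(G,\Q/\Z)$
which vanish on all Abelian subgroups of $G$.

For simple groups the obstruction disappears. This was conjectured in
\cite{Bog2}, proved for the groups $\PSL(n,F_q)$ by Bogomolov, Maciel
and Petrov \cite{BMP}, and proved in general by Kunyavski\u{\i}
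\cite{Kun}. Both proofs, as well as the recent one of Samperton and
Segovia \cite{SS}, rest on the determination of the covering groups of
the simple groups in question, and have to deal with exceptions.

Here we prove that
\[
B_0(\PSL(n,F_q))=0 \qquad\text{for all $n\ge2$ and all $q$}
\]
without this information. Apart from linear algebra and the first
properties of finite fields and $p$-groups, we need only the transfer
in group cohomology.

\section{The group $B_0(G)$ and lifts of subgroups}

We begin by restating the problem in terms of extensions. Let $G$ be a
finite group, let $r$ be a prime, and let $Z=(\Q/\Z)_{(r)}$ be the
$r$-primary component of $\Q/\Z$. This is a divisible group, which we
write multiplicatively. The group $H^2(G,Z)$ classifies the central
extensions
\begin{equation}\label{ext}
1\longrightarrow Z\longrightarrow E\stackrel{\pi}{\longrightarrow}
G\longrightarrow 1.
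\end{equation}
Our convention for commutators is $[g,h]=ghg^{-1}h^{-1}$.

\begin{defn}
  A \emph{lift} of a subgroup $H\subset G$ is a subgroup $H'\subset E$
  which $\pi$ maps isomorphically onto $H$. Following \cite{Mor,JM},
  we call \eqref{ext} \emph{commutativity preserving}, or a \emph{CP
  extension}, if two elements of $E$ commute whenever their images in
  $G$ commute.
\end{defn}

Thus the extension splits exactly when $G$ has a lift. Restriction to
a subgroup followed by transfer is multiplication by the index
\cite[III.9--10]{Br}. This has two standard consequences for any
central extension \eqref{ext}.
\begin{itemize}
\item[(A)] If a Sylow $r$-subgroup of $G$ has a lift, then so does $G$.
\item[(B)] A subgroup $P$ of order prime to $r$ has exactly one lift,
  since $H^2(P,Z)$ and $\Hom(P,Z)$ are trivial.
\end{itemize}

\begin{lemm}\label{crit}
  Suppose that, for every prime $r$, all CP extensions of $G$ by
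  $(\Q/\Z)_{(r)}$ split. Then $B_0(G)=0$.
\end{lemm}
\begin{proof}
  The decomposition $H^2(G,\Q/\Z)=\bigoplus_r H^2(G,(\Q/\Z)_{(r)})$ is
  compatible with restriction. Hence the $r$-component of a class in
  $B_0(G)$ defines an extension \eqref{ext} with
  $\pi^{-1}(A)\cong Z\times A$ for every Abelian subgroup $A$. This
  extension is CP, so the component is zero.
\end{proof}

\section{Simple groups and their covering groups}

The earlier proofs work in the covering group of a simple group, and
show that its center is generated by commutators. In \cite{BMP} one
quotes the theorem that $\SL(n,F_q)$ is the covering group of the
simple group $\PSL(n,F_q)$ with five exceptions (see \cite{St2}). The
exceptions are then settled with the results of \cite{Bog1} on
$p$-groups and a spectral sequence. In \cite{Kun} one quotes Blau's
theorem \cite{Bl}, which determines the central elements of
quasisimple groups that are commutators, and examines $\PSL(3,F_4)$
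separately. The proof in \cite{SS} also depends on Blau's theorem, and
treats $\PSL(3,F_4)$ by computer.

We impose the CP condition from the start instead. The exceptional
covers then never arise, and the remaining extensions can be split by
hand. From now on $F=F_q$ has characteristic $p$, and $n\ge 2$. There
are three steps.
\begin{itemize}
\item We pass from $\PSL(n,F)$ to $\SL(n,F)$ by writing scalar
  matrices as commutators. This idea is taken from \cite{BMP}, and the
  fact about scalar matrices goes back to Thompson \cite{Th}. We prove
  it by a single construction, valid for all $n$ and $q$.

\item For $r=p$ we lift the unitriangular group. As in Steinberg's
  work \cite{St1}, the elementary matrices are lifted by means of
  commutators. One identity shows that these lifts are consistent. It
  was used by Michailov \cite{Mi} for unitriangular groups over prime
  fields; see also \cite{CM} for $3\times3$ matrices over any finite
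  field.

\item For $r\ne p$ we lift the $n-1$ standard copies of $\SL(2,F)$ and
  show that their lifts generate a lift of $\SL(n,F)$. For this we
  carry out inside $E$ the rank reduction argument of Tavgen
  \cite{Tav}, in the form used for the Gauss decomposition by
  Smolensky, Sury and Vavilov \cite{SSV}. The conclusion of this step
  is also contained in Steinberg's results \cite{St2}.
\end{itemize}
These references indicate the sources of the ideas. All three steps
are proved in full below.

\section{The center of the group $\SL(n,F)$}

\begin{lemm}\label{scalar}
  Every scalar matrix $\mu I_n\in\SL(n,F)$ equals $[A,B]$ for some
  $A,B\in\SL(n,F)$.
\end{lemm}
\begin{proof}
  The order $d$ of $\mu$ divides $n$. Using block diagonal matrices,
  we may assume that $n=d$. We regard matrices as linear operators on
  the algebra
\[
K=F[x]/(x^d+(-1)^d).
\]
  Let $B$ be multiplication by $x$, and let $\sigma$ be the
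  automorphism $x\mapsto\mu x$ of the $F$-algebra $K$. Then $\det B=1$
  and $\sigma B\sigma^{-1}=\mu B$. As $d$ is prime to $p$, the algebra
  $K$ is a product of finite fields, so the norm $K^*\to F^*$ is onto.
  Let $M$ be multiplication by an element of norm $(\det\sigma)^{-1}$.
  Since $M$ commutes with $B$, the operator $A=M\sigma$ satisfies
  $\det A=1$ and $ABA^{-1}=\mu B$.
\end{proof}

\begin{coro}\label{descent}
  If all CP extensions of $\SL(n,F)$ by $Z$ split, then so do all CP
  extensions of $\PSL(n,F)$ by $Z$.
\end{coro}
\begin{proof}
  Let $E$ be a CP extension of $\PSL(n,F)$. Its pullback to $\SL(n,F)$
  is also CP, and hence splits. This gives a homomorphism
  $s:\SL(n,F)\to E$ such that $\pi\circ s$ is the natural projection.
  If $\mu I_n=[A,B]$, then $s(A)$ and $s(B)$ have commuting images in
  $\PSL(n,F)$, whence $s(\mu I_n)=[s(A),s(B)]=1$. By
  Lemma~\ref{scalar}, $s$ factors through $\PSL(n,F)$ and splits $\pi$.
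\end{proof}

\section{Extensions of $\SL(n,F)$ at the prime $p$}

For $i\ne j$ and $a\in F$, let $x_{ij}(a)$ be the elementary matrix
with entry $a$ in position $(i,j)$. These matrices generate
$\SL(n,F)$ and satisfy
\begin{equation}\label{rel}
\begin{aligned}
{}[x_{ik}(a),x_{kj}(b)]&=x_{ij}(ab) &&\text{if $i,j,k$ are distinct},\\
[x_{ij}(a),x_{kl}(b)]&=1 &&\text{if $j\ne k$ and $i\ne l$}.
\end{aligned}
\end{equation}
We write $U_+$ and $U_-$ for the upper and lower unitriangular groups.
They are Sylow $p$-subgroups of $\SL(n,F)$, of order $q^N$ with
$N=n(n-1)/2$.

Let $E$ be a CP extension of $\SL(n,F)$ by $Z$. For $g,h\in\SL(n,F)$,
let $\la g,h\ra\in E$ be the commutator of a preimage of $g$ and a
preimage of $h$. It does not depend on the preimages, and it equals
$1$ whenever $[g,h]=1$.

\begin{lemm}\label{roots}
  Let $n\ge3$ and $i\ne j$. There is a homomorphism $y_{ij}$ from the
  additive group of $F$ to $E$ such that $\pi\circ y_{ij}=x_{ij}$ and
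\[
\la x_{ik}(a),x_{kj}(b)\ra=y_{ij}(ab)
\qquad\text{for all $k\ne i,j$ and $a,b\in F$}.
\]
\end{lemm}
\begin{proof}
  Let $Q$ be the group generated by all $x_{ik}(F)$ and $x_{kj}(F)$
  with $k\ne i,j$. By \eqref{rel}, $[Q,Q]=x_{ij}(F)$ is central in
  $Q$. Since $E$ is CP, all commutators in $\pi^{-1}(Q)$ are central
  in $\pi^{-1}(Q)$. Therefore $\la\ ,\ \ra$ is multiplicative in each
  variable on $Q\times Q$. For any $k,l\notin\{i,j\}$, equal or not,
  this gives
\[
\la x_{ik}(a)x_{lj}(d),\,x_{kj}(b)x_{il}(c)\ra
=\la x_{ik}(a),x_{kj}(b)\ra\,\la x_{il}(c),x_{lj}(d)\ra^{-1},
\]
  because the other two factors come from commuting pairs. The image
  of this element under $\pi$ is $x_{ij}(ab-cd)$. If $ab=cd$, then the
  two matrices on the left commute, and so both sides equal $1$.

  Thus $\la x_{ik}(a),x_{kj}(b)\ra$ is independent of $k$ and depends
  only on the product $ab$. Call it $y_{ij}(ab)$. Multiplicativity in
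  the first variable shows that $y_{ij}$ is a homomorphism.
\end{proof}

\begin{thm}\label{equal}
  If $r=p$, then every CP extension of $\SL(n,F)$ by $Z$ splits.
\end{thm}
\begin{proof}
  By (A), it is enough to lift $U_+$. If $n=2$, then $\pi^{-1}(U_+)$
  is Abelian, and its divisible subgroup $Z$ is a direct factor.

  Let $n\ge3$. List the groups $y_{ij}(F)$, $i<j$, as $Y_1,\dots,Y_N$,
  in such a way that $j-i$ does not increase. By \eqref{rel}, the CP
  condition and Lemma~\ref{roots}, two of these groups either commute,
  or have their commutators in a group which precedes both in the
  list. By induction on $m$, the product $Y_1\cdots Y_m$ is a subgroup
  normalized by all of $Y_1,\dots,Y_N$. The subgroup $Y_1\cdots Y_N$
  has at most $q^N$ elements and maps onto $U_+$, so it is a lift.
\end{proof}

\section{Extensions of $\SL(n,F)$ at the other primes}

\begin{lemm}\label{rankone}
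  If $r\ne p$, then every central extension of $\SL(2,F)$ by $Z$
  splits.
\end{lemm}
\begin{proof}
  By (A), it is enough to lift a Sylow $r$-subgroup $S$. We recall the
  classical argument. Let $C$ be a maximal Abelian normal subgroup of
  $S$. As in any finite $r$-group, $C$ is its own centralizer in $S$.
  In a suitable basis over $\overline F$ it consists of matrices
  $\diag(t,t^{-1})$, so it is cyclic, with generator $c$. If $S=C$,
  then $S$ has a lift because $Z$ is divisible.

  Otherwise $c$ is not scalar, and $S$ permutes its two eigenlines
  with kernel $C$. Hence $S=C\cup wC$, where $w$ is antidiagonal of
  determinant $1$. It follows that
\[
wcw^{-1}c=1,\qquad w^2=-I_2=c^m,\qquad |C|=2m.
\]
  Take preimages $\tilde c$ and $\tilde w$. Every element of $Z$ is a
  square, so we can adjust first $\tilde c$ and then $\tilde w$ by
  elements of $Z$ to obtain $\tilde w\tilde c\tilde w^{-1}\tilde c=1$
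  and $\tilde w^2=\tilde c^{\,m}$. Now $\tilde w$ both centralizes and
  inverts $\tilde c^{\,m}$, so $\tilde c^{\,2m}=1$. Thus $\tilde c$
  and $\tilde w$ generate a group of order at most $4m=|S|$, which is
  a lift of $S$.
\end{proof}

\begin{thm}\label{unequal}
  If $r\ne p$, then every CP extension of $\SL(n,F)$ by $Z$ splits.
\end{thm}
\begin{proof}
  By (B), each $p$-subgroup $P$ has a unique lift $P'$. By uniqueness,
  $P'$ lies in every lift of a subgroup containing $P$, and $P'$ is
  normalized by every element of $E$ whose image normalizes $P$.

  For $1\le i<n$, let $L_i$ be the copy of $\SL(2,F)$ in the rows and
  columns $i,i+1$. By Lemma~\ref{rankone} we can choose a lift $L_i'$.
  The diagonal subgroup $T$ of $\SL(n,F)$ is the direct product of the
  groups $T_i=T\cap L_i$. Their lifts $T_i'\subset L_i'$ commute with
  one another, since $E$ is CP. Hence $T'=T_1'\cdots T_{n-1}'$ is a
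  lift of $T$.

  Let $H\subset E$ be the subgroup generated by $L_1',\dots,L_{n-1}'$.
  By \eqref{rel}, it maps onto $\SL(n,F)$. To prove that $H$ is a
  lift, we consider the set
\[
\Sigma=U_+'\,U_-'\,U_+'\,T'
\]
  and show that $H\subset\Sigma$ and $\Sigma\cap Z=\{1\}$.

  Fix $i$ and put $X_\pm=U_\pm\cap L_i$. Then $U_\pm=R_\pm X_\pm$,
  where $R_\pm$ is the group of those matrices in $U_\pm$ whose block
  in the rows and columns $i,i+1$ is the identity. Both $R_+$ and
  $R_-$ are normalized by $L_i$. Moreover,
\[
L_i=X_+X_-X_+T_i.
\]
  Indeed, a row operation from $X_+$ makes the upper left entry of a
  matrix in $\SL(2,F)$ nonzero, and then a row operation from $X_-$
  makes the matrix upper triangular. By the first paragraph of the
  proof, these decompositions hold for the lifts as well, and $L_i'$
  normalizes $R_\pm'$. As $T'=T_i'T'$, we obtain
\[
\Sigma=R_+'R_-'R_+'\,(X_+'X_-'X_+'T_i')\,T'
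      =L_i'\,R_+'R_-'R_+'\,T'.
\]
  Thus $L_i'\Sigma=\Sigma$ for every $i$. Since $1\in\Sigma$, it
  follows that $H\subset\Sigma$.

  Finally, let $z=u_1vu_2t\in Z$, with $u_1,u_2\in U_+'$, $v\in U_-'$
  and $t\in T'$. Then
\[
z=u_1^{-1}zu_1=vut,\qquad\text{where } u=u_2\,tu_1t^{-1}\in U_+'.
\]
  The lower unitriangular matrix $\pi(v)$, the upper unitriangular
  matrix $\pi(u)$ and the diagonal matrix $\pi(t)$ have product $I_n$,
  so each of them is $I_n$. As $\pi$ is injective on $U_-'$, $U_+'$
  and $T'$, we conclude that $z=1$.
\end{proof}

By Theorems~\ref{equal} and~\ref{unequal}, all CP extensions of
$\SL(n,F)$ by $Z$ split, whatever the prime $r$. By
Corollary~\ref{descent} the same is true of $\PSL(n,F)$.
Lemma~\ref{crit} now gives the result.

\begin{thm}[Main]
  Let $q$ be any prime power and let $n\ge2$. Then
\[
B_0(\SL(n,F_q))=0\qquad\text{and}\qquad B_0(\PSL(n,F_q))=0.
\]
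\end{thm}

\begin{thebibliography}{99}

\bibitem{Bl}
H.~I.~Blau, \emph{A fixed-point theorem for central elements in
quasisimple groups}, Proc. Amer. Math. Soc. \textbf{122} (1994),
79--84.

\bibitem{Bog1}
F.~A.~Bogomolov, \emph{The Brauer group of quotient spaces by linear
group actions}, Math. USSR Izv. \textbf{30} (1988), 455--485.

\bibitem{Bog2}
F.~A.~Bogomolov, \emph{Stable cohomology of groups and algebraic
varieties}, Sb. Math. \textbf{76} (1993), 1--21.

\bibitem{BMP}
F.~Bogomolov, J.~Maciel, T.~Petrov, \emph{Unramified Brauer groups of
finite simple groups of Lie type $A_\ell$}, Amer. J. Math.
\textbf{126} (2004), 935--949.

\bibitem{Br}
K.~S.~Brown, \emph{Cohomology of groups}, Graduate Texts in
Mathematics 87, Springer, 1982.

\bibitem{CM}
Y.~Chen, R.~Ma, \emph{Bogomolov multipliers of groups of order $p^6$},
arXiv:1302.0584.

\bibitem{JM}
U.~Jezernik, P.~Moravec, \emph{Commutativity preserving extensions of
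groups}, arXiv:1510.01536.

\bibitem{Kun}
B.~Kunyavski\u{\i}, \emph{The Bogomolov multiplier of finite simple
groups}, Cohomological and geometric approaches to rationality
problems, Progr. Math. 282, Birkh\"auser, 2010, 209--217.

\bibitem{Mi}
I.~M.~Michailov, \emph{Bogomolov multipliers for unitriangular
groups}, arXiv:1308.3408.

\bibitem{Mor}
P.~Moravec, \emph{Unramified Brauer groups of finite and infinite
groups}, Amer. J. Math. \textbf{134} (2012), 1679--1704.

\bibitem{Sal}
D.~J.~Saltman, \emph{Noether's problem over an algebraically closed
field}, Invent. Math. \textbf{77} (1984), 71--84.

\bibitem{SS}
E.~Samperton, C.~Segovia, \emph{Topological perspectives on the
vanishing of some Bogomolov multipliers}, arXiv:2608.14897.

\bibitem{SSV}
A.~Smolensky, B.~Sury, N.~Vavilov, \emph{Gauss decomposition for
Chevalley groups, revisited}, arXiv:1109.5254.

\bibitem{St1}
R.~Steinberg, \emph{Lectures on Chevalley groups}, Yale University,
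1968.

\bibitem{St2}
R.~Steinberg, \emph{Generators, relations and coverings of algebraic
groups, II}, J. Algebra \textbf{71} (1981), 527--543.

\bibitem{Tav}
O.~I.~Tavgen, \emph{Bounded generation of Chevalley groups over rings
of $S$-integer algebraic numbers}, Izv. Akad. Nauk SSSR Ser. Mat.
\textbf{54} (1990), 97--122.

\bibitem{Th}
R.~C.~Thompson, \emph{Commutators in the special and general linear
groups}, Trans. Amer. Math. Soc. \textbf{101} (1961), 16--33.

\end{thebibliography}

\end{document}
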